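\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{claim*}{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Percolation and Perimetry without Peierls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof that a locally finite graph of isoperimetric
dimension bigger than $1$ has $p_c<1$. This contains Kozma's theorem on planar
graphs of polynomial growth. The proof iterates one elementary inequality for
the connection probability, and uses neither duality nor minimal cut-sets.
\end{abstract}
\maketitle

Benjamini and Schramm \cite[question 2]{BS96} asked whether Bernoulli
percolation has $p_c<1$ on every graph $G$ of isoperimetric dimension bigger
than $1$. This hypothesis means that for some $k,\epsilon>0$,
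\begin{equation}\label{eq:iso}
|\partial S|\geq k|S|^{\epsilon}
\qquad\text{for every finite non-empty set of vertices }S,
\end{equation}
where $\partial S$ denotes the set of edges with exactly one end in $S$.

Kozma \cite{K07} gave a positive answer for planar graphs of polynomial growth,
by counting cycles in the dual. Dimension $>4$ was treated in \cite{DGRSY20}
and dimension $>2$ in \cite{EST25}. The general case was settled in 2026 by an
AI \cite{Cut26}, with the simplest proof I know of; I follow the account of it
by Hartarsky, Severo and Teixeira \cite[\S1.3]{HST26}. First, Peierls' argument
reduces the problem to counting minimal cut-sets. Next, a variant of Karger's
algorithm \cite{Ka93} produces a random minimal cut-set, by repeatedly merging a
smallest cluster with a neighbor along a uniformly chosen edge. Finally, one
follows the runs of the algorithm that avoid a given minimal cut-set $\pi$, and
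shows that $\pi$ is the output with probability at least $e^{-C|\pi|}$. This
bounds the number of cut-sets, as in \cite{EST25}.

Here we show that the passage through cut-sets is unnecessary. A suitable merge,
paid for by a small change in the nearby edge probabilities, \emph{does not
increase the connection probability}. So we may keep merging until a single open
edge suffices for the connection. There is no union bound, nothing is counted,
and there is no random process to follow. The inequality for one merge is the
new ingredient. Merging a smallest cluster, trying a uniform edge, and summing
the costs over dyadic scales are all ideas of \cite{Cut26}.

\begin{thm*}
Let $G$ be a locally finite graph satisfying \eqref{eq:iso}, and let
\[
M:=\exp\Big(\frac{4}{\sqrt{k}\,(1-2^{-\epsilon/2})}\Big).
\]
Then in independent bond percolation with parameter $p$, every vertex $v$ lies
in an infinite cluster with probability at least $1-M(1-p)$. In particular
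$p_c\leq1-1/M<1$.
\end{thm*}

The theorem of \cite{K07} draws the conclusion $p_c<1$ from \eqref{eq:iso} and
two further assumptions: that $G$ is planar with no vertex accumulation points,
and that its open balls satisfy $|B(v,r)|\leq Kr^{D}$. The second of these, with
$r=2$, makes $G$ locally finite, so that theorem is a special case.

\begin{proof}
Write $q=1-p$; we may assume $Mq<1$. Let $\Lambda$ be a finite set of vertices
containing $v$, and let $\cE$ be the event that an open path joins $v$ to
$G\setminus\Lambda$. It is enough to show $\PP(\cE)\geq1-Mq$, since we can then
take for $\Lambda$ larger and larger balls around $v$.

We let each edge $f$ have its own probability $q_f$ of being closed, starting
from $q_f=q$. To \emph{wire} an edge is to set $q_f=0$. A \emph{block} is a
connected component of the graph formed by all the vertices and the wired edges.
A block is \emph{free} if it is contained in $\Lambda\setminus\{v\}$.

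\begin{claim*}
Let $S$ be a free block, let $b=|\partial S|$ and $\lambda=e^{2/\sqrt b}$, and
assume $\lambda q_f\leq1$ for all $f\in\partial S$. Then there is an
$e\in\partial S$ such that multiplying $q_f$ by $\lambda$ for all
$f\in\partial S$, and then wiring $e$, does not increase $\PP(\cE)$.
\end{claim*}

It suffices to prove this on average over a uniformly random $e\in\partial S$.
A set $F\subset\partial S$ is entirely closed with probability
\[
Q(F)=\prod_{f\in F}q_f\quad\text{before the change,}\qquad
Q'(F)=\Big(1-\frac{|F|}{b}\Big)\lambda^{|F|}Q(F)\quad\text{after it.}
\]
For disjoint $I,J\subset\partial S$ we have $Q'(I\cup J)\leq Q'(I)Q'(J)$,
because $1-x-y\leq(1-x)(1-y)$ for $x,y\geq0$. Also $Q'(F)\geq Q(F)$ whenever
$a:=|F|\leq b-1$, because
\[
\log\frac{b}{b-a}=\int_{b-a}^{b}\frac{du}{u}\leq\int_{b-a}^{b}\frac{du}{\sqrt u}
=\frac{2a}{\sqrt b+\sqrt{b-a}}\leq a\log\lambda .
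\]

Now condition on the states of all edges not in $\partial S$, whose law is
unchanged. We may assume that no open path avoiding $S$ joins $v$ to
$G\setminus\Lambda$, as otherwise $\cE$ is certain. Let $I$ be the set of edges
of $\partial S$ whose outer end is joined to $v$ by an open path avoiding $S$
(possibly of length $0$). Define $J$ in the same way with $G\setminus\Lambda$ in
place of $v$. These sets are disjoint and, $S$ being connected by wired edges,
$\cE$ occurs if and only if each of them contains an open edge. If one is empty
then $\cE$ is impossible. Otherwise $|I|,|J|\leq b-1$, and the conditional
probability of $\cE$ after the change is
\[
1-Q'(I)-Q'(J)+Q'(I\cup J)\leq\big(1-Q'(I)\big)\big(1-Q'(J)\big)
\leq\big(1-Q(I)\big)\big(1-Q(J)\big).
\]
The right-hand side is its conditional probability before the change. The claim
follows.

Apply the claim repeatedly, each time to a free block with the fewest vertices.
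Every step lowers the number of free blocks by one. The chosen block is merged
either with a block that is not free, and then its vertices are never chosen
again, or with a free block at least as large as itself. So if the block of a
given vertex has already been chosen $j$ times and is chosen again, it has at
least $2^j$ vertices, and \eqref{eq:iso} gives
$\lambda\leq\exp(2k^{-1/2}2^{-j\epsilon/2})$. The product of these bounds over
$j\geq0$ is $\sqrt M$. An edge has two ends, so no step can take $q_f$ above
$Mq<1$. In particular the assumption of the claim holds at every step.

When no free block is left, let $A$ be the block of $v$. Every other block meets
$G\setminus\Lambda$. If $A$ does too, then $\PP(\cE)=1$. If not, then by
\eqref{eq:iso} there is an edge $f\in\partial A$, and $\cE$ occurs whenever $f$
is open. In both cases $\PP(\cE)\geq1-Mq$. Since $\PP(\cE)$ never increased, the
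same bound held at the start.
\end{proof}

\subsection*{Appendix: weights}

The proof of the theorem is complete. This appendix shows that the method also
applies where counting cut-sets fails. Give the edges of a locally finite graph
weights $w_f>0$, let $f$ be open with probability $1-e^{-w_f}$, and write $w(F)$
for the total weight of a set of edges $F$. Assume that
$w(\partial S)\geq k|S|^{\epsilon}$ for all finite non-empty $S$. It is proved
in \cite{HST26} that percolation occurs once $k$ is large enough in terms of
$\epsilon$. As explained there, the expected number of closed minimal cut-sets
is then no longer under control, and the authors introduce a refined Peierls
argument based on ``cohesive'' cut-sets. We only need to replace the claim by the
lemma below. Like \cite{HST26}, we use exponential variables.

Define $\cE$ and free blocks as before, a wired edge now having weight $\infty$.
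Let $\rho(b):=1-b^{-1}\log(1+b)$, which increases from $0$ to $1$ on
$(0,\infty)$.

\begin{lem*}
Let $S$ be a free block and let $b=w(\partial S)$. Then there is an
$e\in\partial S$ such that multiplying all weights in $\partial S$ by $\rho(b)$,
and then wiring $e$, does not increase $\PP(\cE)$.
\end{lem*}

\begin{proof}
Let $e_1,e_2,\dotsc$ be independent edges of $\partial S$, each equal to $f$
with probability $w_f/b$. Let $r_n$ be the probability of $\cE$ when the open
edges of $\partial S$ are $e_1,\dotsc,e_n$ and the edges outside $\partial S$
keep their law. Then $r_0=r_1\leq r_2\leq\dotsb$, the equality holding because a
simple path needs two edges of $\partial S$ to pass through $S$.

Put $\ell=\log(1+b)$ and let $N_u$ be a Poisson variable with mean $u$. The
probability of $\cE$ is $\EE\,r_{N_b}$ before the change. After the change, with
the random choice $e=e_1$, it is $\EE\,r_{1+N_{b-\ell}}$. So it suffices to show
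$\PP(N_b\geq n)\geq\PP(1+N_{b-\ell}\geq n)$ for $n\geq2$. In terms of
independent exponential variables $X_i$ with mean $1$, this reads
\[
\PP(X_1+X_2+\dotsb+X_n\leq b)\geq\PP(\ell+X_2+\dotsb+X_n\leq b).
\]
After conditioning on $X_3,\dotsc,X_n$ we need
$\PP(X_1+X_2>u)\leq\PP(\ell+X_2>u)$ for $u\leq b$. This is trivial for
$u\leq\ell$, and for $\ell<u\leq b$ it says $(1+u)e^{-u}\leq(1+b)e^{-u}$.
\end{proof}

Now take $k$ so large that
$\prod_{j\geq0}\rho(k2^{j\epsilon}/2)\geq2^{-1/2}$, and apply the lemma
repeatedly to a smallest free block. As long as every weight is at least half of
its initial value, a free block with at least $2^j$ vertices has
$b\geq k2^{j\epsilon}/2$. By the same doubling as before, and induction, no
weight ever falls below half of its initial value. At the end, either the block
$A$ of $v$ meets $G\setminus\Lambda$, or $w(\partial A)\geq k/2$ and any open
edge of $\partial A$ implies $\cE$. Hence $v$ lies in an infinite cluster with
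probability at least $1-e^{-k/2}$.

We have made no attempt to handle profiles growing more slowly than a power. The
results of \cite{Cut26,HST26} go further in that direction: they need only a
bound on the sum of the reciprocals of the isoperimetric profile over dyadic
sizes.

\end{document}
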